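# Simulating hard photon production with next-to-leading-logarithmic accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mono-photon events at $e^+e^-$ colliders can be simulated by merging multi-photon matrix elements with a lepton structure function. The procedure used for this in WHIZARD is of leading order and only approximate. We replace its rejection step by an explicit positive event weight. For any process with only neutral particles in the final state, the weighted samples contain all photonic corrections of orders $\alpha^nL^n$ and $\alpha^nL^{n-1}$, where $L$ is a collinear logarithm, with soft logarithms exponentiated. This also holds for observables that resolve or veto photons. The prediction is accurate at next-to-leading order, and its dependence on the merging scale starts with non-logarithmic terms of order $\alpha^2$. The accuracy is one logarithmic order beyond the recent all-order collinear completion of soft-photon resummation. An independent two-photon calculation confirms that the merging scale cancels at second order.

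## 1 Introduction

Future $e^+e^-$ colliders can search for dark matter in events where one photon recoils against invisible particles, $e^+e^-\to\chi\chi\gamma$. The irreducible background is $e^+e^-\to\nu\bar\nu\gamma$. Further initial-state radiation (ISR) modifies both rates, and the analysis vetoes part of that radiation. A simulation must therefore describe individual photons as well as the energy they remove.

Kalinowski, Kotlarski, Sopicki and Żarnecki [1] proposed a way to do this in WHIZARD [2]. Photons above a merging scale $q_{min}$ are generated from tree-level matrix elements (ME). An event is rejected if a photon from the ISR structure function also lies above that scale. The procedure has no virtual correction to the hard process, and it treats the summed radiation of each beam as one particle. At 3 TeV it gives 3.7–3.9 pb for $\nu\bar\nu\gamma$ as $q_{min}$ varies from 0.1 to 10 GeV, while KKMC gives 4.1 pb [1].

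More precise methods exist. Generators based on Yennie–Frautschi–Suura (YFS) resummation [3–5] sum soft logarithms and include collinear ones to a fixed order. Electron structure functions are known at next-to-leading-logarithmic (NLL) accuracy and beyond [6], but they integrate over the photons. Leading-logarithmic (LL) QED showers have been matched to next-to-leading order (NLO) [7], and an early shower included NLL terms in the spectrum of the annihilation energy [8]. Initial-state corrections with a tagged photon are known at NNLO [9].

The closest work is that of Price [10]. It combines NNLO photonic corrections, soft resummation and all collinear terms $\alpha^nL^n$, while keeping every photon. It does not claim the terms $\alpha^nL^{n-1}$.

Here we obtain those terms for exclusive photon observables, through a weight for the samples of [1]. The derivation uses the standard soft and collinear factorisation theorems, at the level of rigour usual in perturbative field theory. Sudakov reweighting of tree-level samples goes back to CKKW [11], and removing the merging scale through higher-order resummation is the idea of MiNLO [12]. Exclusive NLO evolution of a QCD ladder by reweighting was developed by Jadach, Skrzypek and collaborators [13]. What is new is the explicit, absolutely normalised QED weight and the derivation of its accuracy.

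## 2 Hard photons from neutral final states

### 2.1 $\nu\bar\nu$ and dark matter production

We consider $e^+e^-\to X$ with unpolarised beams, where $X$ contains only neutral particles. In a mono-photon analysis, $X$ is the invisible system plus the tagged photon, defined as the selected photon of highest transverse momentum. All other photons are called *additional*.

As in [1, 10], we treat photonic corrections, with no extra lepton pairs and no running of $\alpha$. Emission from an internal $W$ is part of the amplitude. The invariants of $X$, and the masses and widths of exchanged particles, count as hard scales.

Let $p_1,p_2$ be the beam momenta, $E_0$ the beam energy and $m$ the electron mass. In terms of the variables $q_\pm$ of [1], a photon of momentum $k$ has

$$u=\frac{2p_1\cdot k}{s}=\frac{q_-^2}{s},\qquad v=\frac{2p_2\cdot k}{s}=\frac{q_+^2}{s},\qquad u+v=\frac{E_\gamma}{E_0}.$$

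We define

$$a=\frac\alpha\pi,\quad \delta=\frac{q_{min}^2}{s},\quad \xi=\frac{E_{min}}{E_0},\quad \ell=\ln\frac1\delta,\quad \Lambda=\ln\frac{q_{min}^2}{m^2},\quad p(z)=\frac{1+z^2}{1-z}.$$

The *resolved* region $\mathcal R$ is $\delta<u,v<1$ with $u+v>\xi$, as in [1]. The soft emission density is

$$d\mathcal E=a\,\frac{du}{u}\frac{dv}{v}\frac{d\phi}{2\pi},\qquad \mathcal E(\mathcal R)=a(\ell^2-T).$$

Here $aT$ is the integral over the corner removed by the energy cut. With $r=\delta/\xi\le1/2$,

$$T=\int_r^{1-r}\frac{dy}{y}\ln\frac{1-y}{r}=\ln^2r-\zeta_2+2\,\mathrm{Li}_2(r),\tag{1}$$

and $T=0$ for $r>1/2$. We neglect powers of $m/q_{min}$, and of $q_{min}$ and $E_{min}$ divided by a hard scale.

An observable is specified by a veto region $V\subset\mathcal R$, in which no additional photon is allowed, and by a bounded measurement function $\Omega$. The function $\Omega$ may depend on $X$ and on the energies and angles of the resolved photons. After integration over $X$, it must vary smoothly with the recoil and be unaffected by a photon whose energy tends to zero. It must also keep $M_X^2/s$ away from zero.

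The selections of [1] have this form. At 380 GeV their BeamCal veto starts at $q_-\simeq0.75$ GeV, so $q_{min}=0.5$ GeV ensures $V\subset\mathcal R$.

### 2.2 ME–ISR merging

The procedure has three steps.

1. Generate tree-level samples with $n=0,1,\dots$ additional resolved photons. Use strictly collinear ISR with any positive structure function $D(x)$, giving fractions $x_1,x_2$. Reject nothing.

2. Sort the additional photons by increasing $\tau_i=\min(u_i,v_i)$, and start from $(y_1,y_2)=(x_1,x_2)$. If $u_i<v_i$, assign photon $i$ to beam 1, set $z_i=1-v_i/y_1$ and $\hat\tau_i=u_i/y_2$, and replace $y_1$ by $z_iy_1$. Otherwise do the same with $u\leftrightarrow v$ and $1\leftrightarrow2$.

3. Give the event the weight

$$\boxed{\,W=\frac{F(x_1)F(x_2)}{D(x_1)D(x_2)}\;\Delta(x_1,x_2)\;e^{aH_X}\prod_{i=1}^n w(z_i,\hat\tau_i)\,}\tag{2}$$

With $\ell_j=\ln(x_j/\delta)$, the Sudakov factor is

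$$\ln\Delta=-a\,\ell_1\ell_2+\gamma_e(\ell_1+\ell_2)+aT+\tfrac a2\zeta_2,\tag{3}$$

$$\gamma_e=\tfrac34a+\tfrac{a^2}4\gamma_2,\qquad \gamma_2=\tfrac38-3\zeta_2+6\zeta_3 .$$

Each additional photon contributes

$$\ln w=(a\ln\hat\tau+2\gamma_e)\ln z+a\,h(z),\qquad h(z)=\mathrm{Li}_2(1-z)-\tfrac12\ln^2z+\frac{z(1-z)}{2(1+z^2)}.\tag{4}$$

The structure function $F$ of the unresolved photons depends only on $q_{min}/m$. Its moments $F_N=\int_0^1dx\,x^{N-1}F(x)$ are

$$\ln F_N=c+\int_0^1dz\,(z^{N-1}-1)\,\nu(z),\tag{5}$$

where

$$\begin{aligned}
\nu(z)&=\tfrac a2\big\{p(z)\,[\Lambda-1-\ln(1-z)]+1-z\big\}+\tfrac{a^2}{4}\Lambda\,R(z),\\
R(z)&=p(z)\big[2\,\mathrm{Li}_2(1-z)+\tfrac32\ln z\big]+(1+z)\ln z+3-2z,\\
c&=\tfrac a2\big(\tfrac94-\zeta_2\big)+\tfrac{a^2}4\Lambda\big(10\zeta_3-9\zeta_2+\tfrac{25}4\big).
\end{aligned}\tag{6}$$

The only process-dependent factor is the finite one-loop correction $H_X$ to $e^+e^-\to X$ with massless electrons. In $4-2\epsilon$ dimensions it is defined by

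$$\frac{2\,\mathrm{Re}\,\mathcal M_0^*\mathcal M_1}{|\mathcal M_0|^2}=a\Big(\frac{4\pi\mu^2}{e^{\gamma_E}M_X^2}\Big)^{\epsilon}\Big(-\frac1{\epsilon^2}-\frac3{2\epsilon}\Big)+aH_X .$$

To evaluate it, boost $X$ to rest, first along the beam and then transversely, and place the leptons on the $z$ axis. No loop amplitude with an additional photon is needed.

**Result.** Let $L$ denote any collinear logarithm, such as $\ln(s/m^2)$, $\ell$ or the logarithm of a veto angle. For the observables of Sec. 2.1, the photonic cross section has the form

$$\sigma=e^{-\mathcal E(V)}\big[\sigma_{LL}(aL)+a\,\sigma_{NLL}(aL)+a^2\sigma_{NNLL}(aL)+\dots\big].\tag{7}$$

*The weight (2) is positive, and the sum of the weighted samples reproduces the exponential factor and the complete functions $\sigma_{LL}$ and $\sigma_{NLL}$.*

In particular, the prediction is NLO accurate and depends on $q_{min}$ and $E_{min}$ only through the third and later terms of (7). The next three subsections derive this result.

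### 2.3 Unresolved photons

The variable $\sqrt s\,\tau$ is that of the rapidity-dependent jet veto, whose factorisation is known [14, 15]. When all hard resolved photons have $\tau_i\gg\delta$, it reads

$$d\sigma_n=\int dx_1dx_2\,B(x_1,\mu)\,B(x_2,\mu)\,S(\mu)\,K_n(\mu)\,d\sigma_n^{tree}(x_1p_1,x_2p_2).\tag{8}$$

The beam functions $B$ and the soft function $S$ describe the unresolved radiation. The factor $K_n$ is the ratio of the all-loop, $\overline{\rm MS}$-subtracted massless squared amplitude to the tree-level one. Photons are neutral and the cut acts on each separately, so there are no clustering or non-global terms.

Without fermion loops, the cusp anomalous dimension is exactly $a$. The only charged legs are the incoming ones, so for every $n$ [16]

$$\frac{d\ln K_n}{d\ln\mu^2}=a\ln\frac{x_1x_2s}{\mu^2}-2\gamma_e ,\tag{9}$$

up to an $O(a^3)$ term in $\gamma_e$.

**Soft function.** By abelian exponentiation [3], $\ln S$ is given exactly by its one-loop term. The integral over all photon momenta is scaleless, so this term is minus the integral over $u,v>\delta$ with $u+v>\xi$:

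$$-a\Big[\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\Big(\frac{\mu^2}{s}\Big)^{\epsilon}\frac{\delta^{-2\epsilon}}{\epsilon^2}-T\Big].$$

Removing the poles gives

$$\ln S=-\frac a2\ln^2\frac{\mu^2}{s\delta^2}+\frac a2\zeta_2+aT.\tag{10}$$

Since (8) does not depend on $\mu$, Eqs. (9) and (10) imply

$$\frac{d\ln B(x,\mu)}{d\ln\mu^2}=a\ln\frac{\mu^2}{xq_{min}^2}+\gamma_e.$$

Define $F(x)$ as $B(x,\mu)$ at $\mu^2=xq_{min}^2$, and evolve to $\mu^2=x_1x_2s$. Then $B(x_1,\mu)=F(x_1)\exp(\frac a2\ell_2^2+\gamma_e\ell_2)$, and likewise for the other beam. The logarithm in (10) becomes $\ell_1+\ell_2$. Hence $BBS=F(x_1)F(x_2)\Delta$, with $\Delta$ as in (3).

**Beam function.** At $\mu^2=xq_{min}^2$, $B$ is the convolution of the $\overline{\rm MS}$ electron density with $\delta(1-z)+\frac a2I(z)$. At one loop there is only one photon, so $I$ follows from integrating the virtuality-dependent beam function [14]:

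$$I(z)=-\zeta_2\,\delta(1-z)+(1+z^2)\Big[\frac{\ln(1-z)}{1-z}\Big]_++1-z-p(z)\ln z .$$

The photonic electron density has moments $(1+\frac a2d_N)\exp[P_N\ln(\mu^2/m^2)]$, where [6, 17]

$$\begin{aligned}
d(z)&=-\big[p(z)\,(2\ln(1-z)+1)\big]_+,\qquad P=\tfrac a2[p]_++\tfrac{a^2}4P^{(1)},\\
P^{(1)}(z)&=\gamma_2\,\delta(1-z)+p(z)\big[\ln^2z-2\ln z\ln(1-z)+2\,\mathrm{Li}_2(1-z)\big]\\
&\quad-\tfrac12(1+z)\ln^2z+2\ln z+3-2z .
\end{aligned}$$

It follows that

$$F(x)=\int\frac{dM}{2\pi i}\,x^{-M}\Big[1+\tfrac a2(I_M+d_M)\Big]e^{P_M(\Lambda+\ln x)} .$$

We change variable to $N=M-P_M$, a shift familiar from the study of reciprocity [18]. The Jacobian is $1/(1-P'_M)$, where the prime denotes a derivative. Therefore

$$\ln F_N=\Lambda\,(P_N+P_NP_N')+\tfrac a2(I_N+d_N)+P_N'+O(a^2,a^3\Lambda).\tag{11}$$

Differentiating a moment inserts a factor $\ln z$. Thus $P_N'$ cancels the last term of $I$, and $P_NP_N'$ is the moment of $\frac12\ln z\,(P\otimes P)$. For $z<1$,

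$$\tfrac12[p]_+\otimes[p]_+=p(z)\big[2\ln(1-z)-\ln z+\tfrac32\big]+\tfrac12(1+z)\ln z-1+z .$$

Multiplying by $\ln z$ and adding $P^{(1)}$ gives $R(z)$. The constant $c$ is the value of (11) at $N=1$, obtained with $\int_0^1R\,dz=4\zeta_3-6\zeta_2+\frac{47}8$. This establishes (5) and (6).

**Positivity.** For $\Lambda\ge2$ the first term of $\nu$ is at least $a\Lambda/4$. The bound $p(z)|\ln z|\le2(1+|\ln z|)$ gives $R\ge-2-5|\ln z|$. Hence $\nu>0$ for $|\ln z|<85$, which covers all physical values.

In that range, (5) shows that $F$ is a positive multiple of the distribution of $\prod z$ over a Poisson process of intensity $\nu$. Apart from $1/D$, the other factors in (2) are exponentials, so $W$ is positive.

### 2.4 Resolved photons

It remains to find $K_n$. Suppose one photon is much closer to beam 1 than all the others, and leaves the lepton with a fraction $z$ and virtuality $t$. Collinear factorisation holds to all loop orders [19]. With only two charged legs, the spacelike splitting factor is process independent, so

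$$K_n(x_1,x_2;\mu)=J(z,t/\mu^2)\,K_{n-1}(zx_1,x_2;\mu).$$

Applying (9) to both sides gives $d\ln J/d\ln\mu^2=-a\ln z$. Hence, exactly,

$$J=(t/\mu^2)^{a\ln z}\,j(z),$$

where $j(z)$ contains no large logarithm.

Put $\hat s=x_1x_2s$. By (9), moving $K_{n-1}$ from its own scale $\mu^2=z\hat s$ to $\mu^2=\hat s$ multiplies it by $\exp(2\gamma_e\ln z-\frac a2\ln^2z)$. With each factor at its own scale, and $\hat\tau=t/\hat s$,

$$\ln\frac{K_n}{K_{n-1}}=(a\ln\hat\tau+2\gamma_e)\ln z-\tfrac a2\ln^2z+\ln j(z).\tag{12}$$

The one-loop value of this ratio is known. Equation (3.20) of [20], with the non-radiative form factor removed, gives

$$\frac a2\Big[2\ln z\ln\hat\tau+3\ln z-\ln^2z+2\,\mathrm{Li}_2(1-z)+\frac{z(1-z)}{1+z^2}\Big].$$

This fixes $j$ and turns (12) into (4), with an error $O(a^2)$ that carries no logarithm.

Iterating from the smallest $\tau$ upwards is step 2 of the procedure. It ends with $K_0=e^{aH_X}[1+O(a^2)]$. For hard photons strongly ordered along each beam, we have therefore shown that

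$$K_n=e^{aH_X}\prod_iw(z_i,\hat\tau_i)\,\big[1+O(a^2)\big].\tag{13}$$

### 2.5 Hard photon selection and accuracy

We now integrate over all photon configurations, including those where (8) or (13) does not apply.

**Soft logarithms.** Fix $n$ resolved photons and integrate the exact cross section, weighted with $\Omega$, over everything else. Write the result as

$$e^{-\mathcal E(\mathcal R)}\,\frac1{n!}\,\rho_n(k_1,\dots,k_n)\prod_i d\mathcal E(k_i),$$

with $\rho_n=0$ outside the physical region. Define $\tilde\rho_n$ in the same way for the weighted samples. By (3), the prefactor removes the double logarithms, so both densities contain at most one large logarithm per power of $a$.

The soft-photon theorem has no loop corrections in the photonic theory [3, 19]. Thus $\rho_{n+1}\to\rho_n$ when one photon becomes soft in any direction, with corrections vanishing as a power of its energy.

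The same is true of $\tilde\rho_n$. The tree amplitudes have this limit, a soft photon has $z\to1$ and $w\to1$, and it leaves the other $z_i$ and $\hat\tau_i$ unchanged.

Following YFS, introduce residuals by summing over subsets $A$ of the photons:

$$\beta_n=\sum_{A\subset\{1,\dots,n\}}(-1)^{n-|A|}\rho_{|A|}(k_A),\qquad \rho_n=\sum_{A\subset\{1,\dots,n\}}\beta_{|A|}(k_A).$$

Insert the second relation into the cross section. The photons outside $A$ sum to $e^{\mathcal E(\mathcal R\setminus V)}$, which leaves

$$\sigma=e^{-\mathcal E(V)}\sum_n\frac1{n!}\int_{\mathcal R\setminus V}\beta_n\prod_i d\mathcal E(k_i).\tag{14}$$

The same identity holds with tildes.

A residual vanishes when any of its photons is soft, because its terms then cancel in pairs. Every energy integral in (14) therefore converges, and each photon yields at most one logarithm, from its angle. This gives the form (7), and shows that only hard photons need to be examined.

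**Collinear logarithms.** Call each of the following a *coincidence*:

- two hard photons on the same beam have comparable $\tau$;
- a hard photon is at wide angle, $\tau\sim1$;
- a hard photon is near the merging scale, $\tau\sim\delta$.

Each coincidence removes one logarithmic integration. Corrections to strong ordering fall as powers of the scale ratios, so they belong to these regions too.

With no coincidence, Eqs. (8), (11) and (13) apply. The omitted terms are two-loop constants and three-loop anomalous dimensions times one logarithm. At fixed $aL$, both are $O(a^2)$.

With one coincidence we need only LL agreement. The tree-level amplitudes are exact, and the three cases are as follows.

- **A comparable pair** has a joint splitting factor. The argument leading to (12) applies with $z=z_iz_j$, so its large logarithms are $\hat\tau^{\,a\ln(z_iz_j)}$. This equals $w_iw_j$ up to $O(a)$.
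- **A wide-angle photon** can be counted as part of $X$. Its loop factor is then $1+O(a)$, and so is its $w$.
- **A photon at the merging scale** forms one collinear function with the unresolved radiation. At $\mu\sim q_{min}$, this is the electron density convolved with the tree-level splitting function, up to $O(a)$ without logarithms. By (9), its evolution to the hard scale is that of $BJ$. It therefore agrees with (2) up to $O(a)$.

Removing photons cannot increase the number of coincidences, so these estimates pass from the densities to the residuals:

| Coincidences | Size of $\int\prod d\mathcal E$ | $\beta_n-\tilde\beta_n$ at fixed $aL$ |
|---|---|---|
| none | $(aL)^n$ | $O(a^2)$ |
| one | $a\,(aL)^{n-1}$ | $O(a)$ |
| two or more | $a^2(aL)^{n-2}$ | $O(1)$ |

In every row the product is $a^2$ times powers of $aL$. The weighted samples therefore reproduce the first two terms of (7), as stated.

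### 2.6 High photon multiplicities

Exact matrix elements are available only up to some $n=n_{max}$. One option is to truncate (14) at that order. Expanding the residuals shows that this multiplies the $n$-photon sample by

$$e^{\lambda}\sum_{j=0}^{n_{max}-n}\frac{(-\lambda)^j}{j!},\qquad\lambda=\mathcal E(\mathcal R\setminus V).$$

The factor is positive for $\lambda<1$. Soft photons remain summed, and the truncation error starts at $(aL)^{n_{max}+1}$.

A second option keeps NLL accuracy to all orders and needs only the amplitude with one additional photon. Let $k_*$ be the additional photon of largest transverse momentum. Boost $X$ and $k_*$ to their common rest frame as in Sec. 2.2, which produces a one-photon event.

Let $d\Sigma$ be the tree-level cross section of that event, divided by its own $d\mathcal E\,(1+z^2)/2$, with the photon assigned to the same beam as before. For all $n\ge1$, replace

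$$d\sigma_n^{tree}\to\frac{d\Sigma}{n!}\,\prod_i\Big[d\mathcal E(k_i)\,\frac{1+z_i^2}2\Big]\prod_{i<j}g_{ij}.\tag{15}$$

The last product runs over pairs on the same beam. The function $g_{ij}=G/G_{ord}$ is given in Appendix A.1, with $v_i$ and $v_j$ divided by the lepton fraction before photon $i$.

When $k_*$ is soft or collinear, $d\Sigma$ tends to the Born cross section. When either photon of a pair is soft, or the two are strongly ordered, $g_{ij}\to1$. Expression (15) is thus positive and has the right soft limits. It is exact in the ordered region, for one comparable pair, and for one wide-angle photon.

These are the only properties of the tree amplitudes used in Sec. 2.5, so the result continues to hold. A loose cut on the tagged photon keeps the auxiliary event away from singularities. It affects only configurations with at least two coincidences.

## 3 Comparison with other calculations

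**First order.** Take a vector current with no tagged photon, for which $H_X=\frac72\zeta_2-4$. Allow only photons with energy fraction below $\xi$, where $\delta\ll\xi\ll1$. Then $T=(\ell+\ln\xi)^2-\zeta_2$, and at first order

$$2\int_0^{1-\xi}\nu\,dz=a\big[(\Lambda-1)(-2\ln\xi-\tfrac32)+\ln^2\xi-\tfrac54\big].$$

The correction to the Born cross section is

$$\ln\Delta(1,1)+2c-2\int_0^{1-\xi}\nu\,dz+aH_X=a\Big[2\Big(\ln\frac s{m^2}-1\Big)\ln\xi+\frac32\ln\frac{s}{m^2}+\frac{\pi^2}3-2\Big].$$

The merging scale has cancelled, and the known soft-plus-virtual correction [21] is recovered, including its constant.

**Second order.** The kernel $R$ was obtained from the two-loop splitting function and the beam function. The function $h$ came from a one-loop amplitude. Independence of $q_{min}$ requires them to be related through the tree-level two-photon amplitude. Appendix A.2 evaluates the required integral and confirms this relation for all $z$.

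**ISR rejection.** A rejection probability that depends only on the ISR photons is the same for the $n=0$ and $n=1$ samples at fixed $x_1,x_2$. By (12), the correct weights differ by $\hat\tau^{\,a\ln z}$ at LL. No rule of that kind can therefore describe both samples even at LL accuracy. For $z=1/2$ and $\hat\tau=10^{-6}$, this factor is $+2.2\%$, and the remaining terms of (4) give $-0.14\%$.

**YFS generators.** The LL limit of (4) is the Sudakov weight used by Price [10]. The NLL terms require in addition $h$, the constants in $\Delta$ and $F$, the two-loop kernels, $H_X$, and the two-photon correlation.

Reference [10] also contains the non-logarithmic NNLO terms, which (2) omits. They can be added wherever a fixed-order calculation exists, such as [9] for $e^+e^-\to\gamma\gamma^*$. Let $\tilde\sigma$ be the merged prediction, and let $(2)$ label terms of relative order $a^2$. Then set

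$$\sigma_{NNLO+NLL}=\tilde\sigma+e^{-\mathcal E(V)}\big[\sigma^{(2)}-\tilde\sigma^{(2)}\big].\tag{16}$$

By Sec. 2.5 the bracket contains no large logarithm, so (16) is NNLO accurate and leaves $\sigma_{LL}$ and $\sigma_{NLL}$ intact. This last step applies to histograms rather than to individual events.

| Method | Fixed order | All-order collinear terms | Individual photons |
|---|---|---|---|
| ISR rejection [1] | LO | incomplete LL | yes |
| YFS generators [4, 5] | up to NNLO | not summed | yes |
| Structure functions [6] | NLO or higher | NLL or higher | no |
| YFS with collinear completion [10] | NNLO | LL | yes |
| This work | NLO, or NNLO with (16) | NLL | yes |

Relative to [10], the first new terms are of order $a^3L^2$, a factor of about $10^{-5}$ at 380 GeV. Relative to [1], the improvement starts at order $a$.

## 4 Conclusions

The rejection step in ME–ISR merging can be replaced by the positive weight (2). It consists of a universal structure function, a Sudakov factor, one elementary factor per photon, and the one-loop correction to the underlying process. The merged samples are accurate at NLO and sum the photonic collinear logarithms at NLL, including for observables with a photon veto. The same weight serves the $\nu\bar\nu\gamma$ background and dark matter signals, with only $H_X$ changing.

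Lepton pairs and the running of $\alpha$ start at order $\alpha^2L^2$ and must be added separately. Charged final states are not covered, so the radiative Bhabha samples of [1] are not improved. All results here are analytical, and the weight has not been implemented or tested in a generator.

## Appendix

### A.1 Two collinear photons

We need the abelian triple-collinear splitting function [22] in spacelike kinematics. A convenient form follows from light-cone perturbation theory [23].

Set $s=1$ and let the parent lepton have unit fraction. The photons have complex transverse momenta $k_j$, with $|k_j|^2=u_jv_j$, and directions $\theta_j=k_j/v_j$. In this appendix $y_j=1-v_j$ and $z=1-v_1-v_2$. The virtuality after both emissions is

$$t=y_2u_1+y_1u_2+2\,\mathrm{Re}\,k_1\bar k_2 .$$

Consider a lepton whose fraction and direction change from $(y,\eta)$ to $(y',\eta')$. The vertices for the two photon helicities are $\sqrt{yy'}\,(\bar\theta-\bar\eta')$ and $\sqrt{yy'}\,(\theta-\eta)$. Adding the two orderings and dropping a common factor $\sqrt z$ gives

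$$\begin{aligned}
tM_{--}&=\frac{y_1\theta_2+k_1}{\bar k_1}+(1\leftrightarrow2)=\frac{t}{\bar k_1\bar k_2},\\
tM_{++}&=\frac{y_1\bar\theta_2+\bar k_1}{zk_1}+(1\leftrightarrow2)=\frac t{zk_1k_2},\\
tM_{+-}&=\frac{\theta_2}{k_1}+\frac{y_2(y_2\bar\theta_1+\bar k_2)}{z\bar k_2}=\frac{N_{12}}{zk_1\bar k_2},\qquad N_{12}=zu_2+y_2^2u_1+y_2k_1\bar k_2 .
\end{aligned}$$

In the last line, the instantaneous diagram has cancelled a term $1/y_1$. The fourth amplitude follows by $1\leftrightarrow2$.

Including the flux factor, the emission density is $d\mathcal E(k_1)\,d\mathcal E(k_2)\,G/4$, with

$$G=1+z^2+\frac{|N_{12}|^2+|N_{21}|^2}{t^2}.$$

For $u_1\ll u_2$, this tends to

$$G_{ord}=(1+y_1^2)\,(1+z^2/y_1^2).$$

Also, $G/G_{ord}\to1$ when either $v_j\to0$, for any ratio $u_1/u_2$.

### A.2 Cancellation of the merging scale

Take $T=0$. The terms of (3) and (4) that couple the two beams add up to $-a\ln y_1\ln y_2$, evaluated with the final fractions of step 2. This does not depend on $\delta$, so each beam can be treated separately. Its unresolved factor is $F(x)\,x^{\gamma_e-a\ell}e^{\gamma_e\ell-a\ell^2/2}$.

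By (5), raising $\ln\delta$ changes $F$, with the other factors divided out, through the kernel

$$\tfrac a2[p]_++\tfrac{a^2}4R(z)+\big[a\ln(x/\delta)-\tfrac34a\big]\delta(1-z).$$

This must equal the contribution of the photons that cease to be resolved. A single photon at $u=\delta$ gives

$$\tfrac a2\,p(z)\,z^{\gamma_e}e^{ah(z)}\,\Theta(1-z-\delta/x).$$

This reproduces the plus distribution and the $\delta(1-z)$ term. At order $a^2$, the remaining condition is $R=p\,(\frac32\ln z+2h)+C$, where the two-photon correlation is

$$C(z)=\int_0^{1-z}\frac{dv_1}{v_1v_2}\int_{u_1<u_2}d\ln\frac{u_1}{u_2}\,\big\langle G-G_{ord}\big\rangle_\phi .$$

From (4) and (6), cancellation therefore requires

$$C(z)=p(z)\ln^2z+(1+z)\ln z+3(1-z).\tag{17}$$

We now compute $C$ directly. Put $\kappa=z/(y_1y_2)$ and $\omega=y_2u_1/(y_1u_2)$. Then $|N_{12}|^2/t^2=y_2^2\,g$, with

$$g=\frac{\kappa+\omega}{b}-\frac{\kappa(1-\kappa)}{b^2},\qquad b=1+\omega+2\sqrt{(1-\kappa)\omega}\,\cos\phi .$$

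The azimuthal averages are $\langle b^{-1}\rangle=1/Q$ and $\langle b^{-2}\rangle=(1+\omega)/Q^3$, where $Q^2=1+2(2\kappa-1)\omega+\omega^2$.

Exchanging the photons in the $N_{21}$ term extends the integral to all $\omega$:

$$C=\int_0^{1-z}\frac{y_2^2\,dv_1}{v_1v_2}\int_0^\infty\frac{d\omega}\omega\Big[\langle g\rangle-\kappa^2\,\Theta\Big(\frac{y_2}{y_1}-\omega\Big)-\Theta\Big(\omega-\frac{y_2}{y_1}\Big)\Big].$$

The required integrals over $(0,\infty)$ are

$$\int\frac{d\omega}\omega\Big[\frac1Q-\Theta(1-\omega)\Big]=\int\frac{d\omega}\omega\Big[\frac\omega Q-\Theta(\omega-1)\Big]=-\ln\kappa,$$

$$\int\frac{d\omega}\omega\Big[\frac{1+\omega}{Q^3}-\Theta(1-\omega)\Big]=-\ln\kappa-\frac{2\kappa-1}{\kappa}.$$

The inner integral is therefore

$$-(1+\kappa^2)\ln\kappa+(1-\kappa)(2\kappa-1)+(1-\kappa^2)\ln(y_2/y_1).$$

Since $1-\kappa=v_1v_2/(y_1y_2)$, its rational part contributes

$$\int_z^1dy_1\Big[\frac{2z}{y_1^2}-\frac{1+z-y_1}{y_1}\Big]=3(1-z)+(1+z)\ln z .$$

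For the logarithmic part, impose $v_1,v_2>\varepsilon$ and exchange the photons in the terms without $\kappa^2$. This gives

$$\int_{z+\varepsilon}^{1-\varepsilon}\frac{dy}{(1-y)(y-z)}\Big(y^2+\frac{z^2}{y^2}\Big)\ln\frac{y^2}z .$$

Under $y\to z/y$, the measure is invariant and the rest of the integrand changes sign. The integral from $z+z\varepsilon$ to $1-\varepsilon$ thus vanishes as $\varepsilon\to0$. What remains is minus the integral from $z+z\varepsilon$ to $z+\varepsilon$, which equals $p(z)\ln^2z$.

The two parts add up to (17).
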